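\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Contact star configurations and fat points in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a union of at most $n+2$ general contact star configurations on a rational normal curve of $\PP^n$ has the Hilbert function of a scheme of general fat points. For $n=2$ this was conjectured by Carlini, Catalisano, Favacchio and Guardo. The bound $n+2$ is sharp for every $n$.
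\end{abstract}

\maketitle

\section{Introduction}

{\it Contact star configurations} were introduced in \cite{CCFG}. Fix $n\ge2$ and identify $\PP^n$ with the space of effective divisors of degree $n$ on $\PP^1$. The divisors $nt$, for $t\in\PP^1$, form a rational normal curve, and its osculating hyperplane at $nt$ consists of the divisors containing $t$. A set $Z\subset\PP^1$ of $m+n-1$ points thus gives $m+n-1$ osculating hyperplanes. Their $n$-wise intersections form the set
$$X(Z)=\{t_1+\dots+t_n\mid t_1,\dots,t_n \text{ distinct points of } Z\},$$
which we call a contact star configuration {\it of order $m$}.

The set $X(Z)$ has the same degree and the same Hilbert function as a fat point of multiplicity $m$. It is natural to ask whether the resemblance extends to unions. This would mean that contact stars on the same curve impose dependent conditions exactly as often as fat points do. For instance, the six vertices of two triangles circumscribed about a conic lie on a conic, just as two double points lie on a double line. The following statement is \cite[Conjecture 4.8]{CCFG}.

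\begin{conjecture}\label{conj}
In $\PP^2$, a union of $s\le4$ contact star configurations of orders $m_1,\dots,m_s$ on the same conic has the Hilbert function of $s$ general fat points of multiplicities $m_1,\dots,m_s$.
\end{conjecture}

In \cite{CCFG} it is proved for $s=2$, and for certain unions of three configurations with $|m_1-m_2-m_3|\le1$. A computer calculation there shows that it fails for $s=5$. For $s\ge3$ the tangent lines must be understood to be general, see Example \ref{special}.

Our first result proves the conjecture and extends it to every dimension. Throughout, $Z_1,\dots,Z_s\subset\PP^1$ are disjoint sets with $\#Z_i=m_i+n-1$ and $m_i\ge1$, and
$$X=X(Z_1)\cup\dots\cup X(Z_s).$$

\begin{theorem}\label{main}
Assume $s\le n+2$. If $Z_1,\dots,Z_s$ are general, then $X$ has the Hilbert function of $s$ general fat points of multiplicities $m_1,\dots,m_s$. If $s\le 2$, this holds for all disjoint $Z_i$.
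\end{theorem}

The statement is false for $s=n+3$ and every $n\ge2$, as shown in Example \ref{sharp}.

For an arbitrary number of configurations we compute the Hilbert function from an explicit degree on. Given $d\ge\max m_i$, set
$$b_i=d-m_i+1,\qquad b_I=\sum_{i\in I}b_i,\qquad
\Phi=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{\#I}\binom{n+d-b_I}{n},$$
where $\binom an=0$ for $a<n$. Thus $\Phi$ is the coefficient of $z^d$ in $\prod(1-z^{b_i})/(1-z)^{n+1}$. It is the {\it linear virtual dimension} studied for fat points in \cite{BDP,Ch}.

\begin{theorem}\label{anys}
Fix any $s\ge1$ and general $Z_1,\dots,Z_s$. Then $\dim(I_X)_d=\Phi$ for every $d\ge\max m_i$ such that $\sum m_i\le nd+1$.
\end{theorem}

In particular, if $s\ge2$ and $m_1\ge\dots\ge m_s$, then $X$ imposes independent conditions in each degree
$$d\ge\max\left\{m_1+m_2-1,\ \left\lfloor\frac{\sum m_i+n-2}{n}\right\rfloor\right\}.$$
This is the Segre bound, proved for fat points in linearly general position in \cite{CTV}. For $s\ge n+3$ we do not determine the Hilbert function in lower degrees than those of Theorem \ref{anys}.

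We also describe the hypersurfaces through $X$. Given $n$ linearly independent polynomials $f_1,\dots,f_n$ of degree at most $d+n-1$, the equation
$$\frac{\det\big(f_a(t_b)\big)}{\prod_{a<b}(t_b-t_a)}=0$$
defines a hypersurface of degree $d$ in $\PP^n$, called a {\it Poncelet hypersurface} (see \cite{Tr} for $n=2$ and \cite{ISV} in general).

\begin{theorem}\label{poncelet}
Fix $d\ge1$, $s\le n+2$ and general $Z_1,\dots,Z_s$. Then $(I_X)_d$ is spanned by equations of Poncelet hypersurfaces.
\end{theorem}

When the points of $Z$ collide, $X(Z)$ does not in general tend to a fat point: for $n=m=2$ the limit is curvilinear. So we do not compare the two schemes by specialization. Instead we move the problem to the Grassmannian of Poncelet hypersurfaces, where each $X(Z_i)$ defines a special Schubert variety. These varieties meet properly, by a Wronskian argument of Eisenbud and Harris \cite{EH}. We resolve their intersection and apply Bott's theorem. This way of computing a linear span is standard; compare \cite{DOT}.

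Section \ref{prelim} collects the tools. Section \ref{schubert} contains the main computation, which concerns arbitrary subspaces of a vector space. The three theorems are deduced in Section \ref{proofs}, and Section \ref{examples} shows that the hypotheses of Theorem \ref{main} are needed.

\section{Preliminaries and notation}\label{prelim}

We work over $\CC$ and choose a coordinate on $\PP^1$ such that all the $Z_i$ lie in $\CC$. Fix $d\ge1$. Let $P$ be the space of polynomials in one variable of degree at most $d+n-1$, so that $\dim P=d+n$.

For a monic polynomial $g$ of degree $w\le d+n-1$, let $W(g)\subset P^*$ be the annihilator of $g\CC[t]\cap P$. It has dimension $w$ and depends algebraically on $g$. For a finite set $Z\subset\CC$, let $W(Z)\subseteq P^*$ be the span of the evaluations at the points of $Z$. If $g$ has simple roots and $Z$ is its zero set, then $W(g)=W(Z)$.

The first assertion of the next lemma is the classical Hermite reciprocity.

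\begin{lemma}\label{dictionary}
The space of forms of degree $d$ on $\PP^n$ is isomorphic to $\bigwedge^nP$, in such a way that
$$(I_{X(Z)})_d=\Big(\bigwedge\nolimits^nW(Z)\Big)^\perp$$
and Poncelet hypersurfaces correspond to nonzero decomposable vectors. In particular $(I_{X(Z)})_d=0$ if $X(Z)$ has order greater than $d$.
\end{lemma}

\begin{proof}
The elementary symmetric functions of $t_1,\dots,t_n$ are affine coordinates on $\PP^n$. The polynomials of degree at most $d$ in these coordinates are the symmetric polynomials of degree at most $d$ in each $t_a$. Multiplication by $\prod_{a<b}(t_b-t_a)$ identifies them with the alternating polynomials of degree at most $d+n-1$ in each variable, that is, with $\bigwedge^nP$.

Up to a nonzero scalar, evaluation at a point of $X(Z)$ is the wedge of the corresponding $n$ evaluations on $P$. These wedges span $\bigwedge^nW(Z)$. If $\#Z\ge d+n$, then $W(Z)=P^*$.
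\end{proof}

\begin{lemma}\label{fat}
Let $F\subset\PP^n$ be a scheme of $s\le n+2$ general fat points of multiplicities $m_i\le d$. Then $\dim(I_F)_d=\max\{0,\Phi\}$.
\end{lemma}

\begin{proof}
By \cite{EI}, $(I_F)_d$ is dual to the degree $d$ part of
$$\CC[y_0,\dots,y_n]/(L_1^{b_1},\dots,L_s^{b_s}),$$
where the $L_i$ are general linear forms. If $s\le n+1$, their powers form a regular sequence and the dimension is $\Phi$.

If $s=n+2$, let $A$ be the quotient by the first $n+1$ powers, which is a monomial complete intersection. By Stanley's theorem \cite{St}, multiplication by $L_s^{b_s}$ on $A$ has maximal rank in every degree. Since $\dim A_d-\dim A_{d-b_s}=\Phi$, the claim follows.
\end{proof}

Let $G$ be the Grassmannian of $n$-dimensional subspaces of $P$. It has dimension $nd$. Let $\Ss$ be its tautological subbundle and $\Oo_G(1)=\det\Ss^*$, so that $H^0(\Oo_G(1))=\bigwedge^nP^*$. We denote by $\Ss_\lambda$ the Schur functor of $\Ss$ associated with a partition $\lambda=(\lambda_1,\dots,\lambda_n)$.

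\begin{lemma}\label{bott}
If $H^q(G,\Ss_\lambda)\ne0$, then $q=kd$ for some $0\le k\le n$. Moreover $\lambda_k\ge d+k$ if $k>0$, and $\lambda_{k+1}\le k$ if $k<n$.
\end{lemma}

\begin{proof}
Apply Bott's theorem \cite[Corollary 4.1.9]{We} to the weight $(0^d,\lambda)$. Adding $(d+n-1,\dots,1,0)$, we get the sequence
$$(n+d-1,\dots,n,\ \lambda_1+n-1,\dots,\lambda_n).$$
There is cohomology only if its entries are distinct, that is, if for each $a$ either $\lambda_a\ge d+a$ or $\lambda_a\le a-1$. The first alternative then holds exactly for $a\le k$, for some $k$. The cohomology lies in the degree given by the number of inversions, which is $kd$.
\end{proof}

We will also use the following form of the acyclicity lemma \cite{PS}.

\begin{lemma}\label{acyclic}
Let $0\to\Cc_\ell\to\dots\to\Cc_0\to0$ be a complex of vector bundles on a smooth variety. If it is exact outside a closed set which is empty or has codimension at least $\ell$, then its homology vanishes in positive degrees.
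\end{lemma}

\section{Intersections of special Schubert varieties}\label{schubert}

In this section $1\le m_i\le d$, and $W_i\subset P^*$ is any subspace of dimension $m_i+n-1$. Thus $\dim W_i^\perp=b_i$.

Let $\Omega(W_i)\subset G$ be the degeneracy scheme of the map $W_i\otimes\Oo_G\to\Ss^*$. It is the special Schubert variety of the subspaces $E$ with $E\cap W_i^\perp\ne0$, and it has codimension $m_i$. A point $E$ lies on it if and only if $\bigwedge^nE\subset(\bigwedge^nW_i)^\perp$. We set
$$Y=\bigcap_{i=1}^s\Omega(W_i),\qquad
Q=\bigwedge\nolimits^nP^*\Big/\sum_{i=1}^s\bigwedge\nolimits^nW_i .$$
When $W_i=W(Z_i)$, Lemma \ref{dictionary} gives $(I_X)_d=Q^*$.

\begin{definition}
The tuple $(W_1,\dots,W_s)$ is {\it proper} if $Y$ is empty or $\dim Y\le nd-\sum m_i$.
\end{definition}

Properness is an open condition, by semicontinuity of the fibre dimension. The next lemma is a special case of \cite[Theorem 2.3]{EH}; we recall its proof.

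\begin{lemma}\label{proper}
Let $c_1,\dots,c_s\in\CC$ be distinct and put $g_i=(t-c_i)^{m_i+n-1}$. Then $(W(g_1),\dots,W(g_s))$ is proper. Hence $(W(Z_1),\dots,W(Z_s))$ is proper for general $Z_i$, and so is a general tuple of subspaces.
\end{lemma}

\begin{proof}
The Wronskian of a basis of $E\in G$ is a nonzero polynomial of degree at most $nd$, and it depends linearly on the Pl\"ucker coordinates of $E$. So it defines a morphism $G\to\PP^{nd}$ which pulls back $\Oo(1)$ to $\Oo_G(1)$, and which is therefore finite.

If $E\in\Omega(W(g_i))$, some nonzero element of $E$ vanishes to order at least $m_i+n-1$ at $c_i$. Then the Wronskian vanishes to order at least $m_i$ at $c_i$. Thus $Y$ is mapped into a linear subspace of codimension $\sum m_i$, which is empty if $\sum m_i>nd$.
\end{proof}

The Eagon--Northcott complex of $W_i\otimes\Oo_G\to\Ss^*$ has $\Oo_G$ in position $0$ and
$$\bigwedge\nolimits^{n+j}W_i\otimes\Sym^j\Ss\otimes\Oo_G(-1)$$
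in position $j+1$, for $0\le j\le m_i-1$. Its homology in position $0$ is $\Oo_{\Omega(W_i)}$, and it is exact outside $\Omega(W_i)$.

Let $\Cc_\bullet$ be the tensor product of these $s$ complexes, twisted by $\Oo_G(1)$. It has length $\sum m_i$ and is exact outside $Y$. By Lemma \ref{acyclic}, if the tuple is proper then $\Cc_\bullet$ is a resolution of $\Oo_Y(1)$.

The summands of $\Cc_\bullet$ are indexed by a subset $I\subseteq\{1,\dots,s\}$ and by integers $j=(j_i)_{i\in I}$ with $0\le j_i\le m_i-1$. Writing $p=\#I$ and $|j|=\sum j_i$, the summand
$$\Cc_{I,j}=\bigotimes_{i\in I}\Big(\bigwedge\nolimits^{n+j_i}W_i\otimes\Sym^{j_i}\Ss\Big)\otimes\Oo_G(1-p)$$
lies in position $p+|j|$. We call $\tau=p+|j|-q$ the {\it level} of the group $H^q(\Cc_{I,j})$.

\begin{lemma}\label{cohomology}
Assume $\sum m_i\le nd+1$ and $H^q(\Cc_{I,j})\ne0$. Then one of the following holds:

\quad (i) $I=\emptyset$, $q=0$, $\tau=0$, and the group is $\bigwedge^nP^*$;

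\quad (ii) $I=\{i\}$, $j=0$, $q=0$, $\tau=1$, and the group is $\bigwedge^nW_i$;

\quad (iii) $2\le p\le n$, $q=(p-1)d$, $\tau\ge2$ and $b_I\le d$;

\quad (iv) $q=nd$, $\tau\le1$ and $p\ge n+3$.
\end{lemma}

\begin{proof}
If $I=\emptyset$, the summand is $\Oo_G(1)$ and we get (i). Assume $p\ge1$. Since $\Oo_G(1-p)=(\det\Ss)^{p-1}$, the bundle $\Cc_{I,j}$ is a direct sum of bundles $\Ss_\lambda$ with
$$\lambda_a=\mu_a+p-1\quad(1\le a\le n),$$
where $\mu$ is a partition of $|j|$ with at most $n$ parts. Choose one with $H^q(\Ss_\lambda)\neq0$, and write $q=kd$ as in Lemma \ref{bott}.

\smallskip

\quad (a) Assume $k=n$. Since $p+|j|\le\sum m_i\le nd+1$, we have $\tau\le1$. The inequality $\lambda_n\ge d+n$ gives
$$n(d+n+1-p)\le|j|\le nd+1-p .$$
Hence $(n-1)p\ge(n-1)(n+2)+1$, and so $p\ge n+3$. This is case (iv).

\smallskip

\quad (b) Assume $k<n$. Then $p-1\le\lambda_{k+1}\le k$. If $k\ge p$, then $\lambda_k\ge d+k$ gives $\mu_k\ge d+1$. Thus $|j|\ge p(d+1)$, which is impossible because each $j_i\le d-1$. Therefore $k=p-1$, and in particular $p\le n$.

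If $p=1$, then $k=0$ and $\lambda_1=0$, which is case (ii).

If $p\ge2$, then $\lambda_k\ge d+k$ gives $\mu_{p-1}\ge d$. Hence $|j|\ge(p-1)d$ and $\tau\ge p$. Finally
$$b_I=pd-\sum_{i\in I}(m_i-1)\le pd-|j|\le d,$$
so we are in case (iii).
\end{proof}

\begin{proposition}\label{key}
Assume that $(W_1,\dots,W_s)$ is proper and that $\sum m_i\le nd+1$. Then:

\quad (i) $\dim Q=\Phi$;

\quad (ii) if $s\le n+2$, restriction to $Y$ induces an isomorphism $Q\cong H^0(\Oo_Y(1))$.
\end{proposition}

\begin{proof}
Consider the hypercohomology spectral sequence
$$E_1^{-a,q}=H^q(\Cc_a)\ \Longrightarrow\ H^{q-a}(\Oo_Y(1)).$$
Each differential lowers the level $\tau=a-q$ by one and does not increase $q$. All terms of positive level vanish at $E_\infty$.

\smallskip

\quad {\bf Step 1.} We show that $\dim Q$ is an Euler characteristic.

Call a position $(-a,q)$ {\it inner} if $q<nd$ and $\tau\ge1$. By Lemma \ref{cohomology}, every nonzero term outside the inner positions is either $E^{0,0}$, or lies in the row $q=nd$ and has level at most $1$.

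A differential starting from such a term lands in level at most $0$, so it cannot reach an inner position. A differential starting from an inner position stays below the row $q=nd$, so its target is an inner position or $(0,0)$. The only nonzero inner term of level $1$ is $E^{-1,0}$. Hence the only differential which can connect an inner position with a non-inner one is
$$d_1\colon\bigoplus_i\bigwedge\nolimits^nW_i\longrightarrow\bigwedge\nolimits^nP^*,$$
whose cokernel is $Q$.

Since the inner terms vanish at $E_\infty$, the sum of $(-1)^\tau\dim E_1^{-a,q}$ over the inner positions equals $-\operatorname{rank}d_1$. Therefore
\begin{equation}\label{euler}
\dim Q=\sum_{I}\chi_I,\qquad\text{where}\quad
\chi_I=\sum_j\sum_{q<nd}(-1)^{p+|j|-q}\,h^q(\Cc_{I,j}).
\end{equation}
The integer $\chi_I$ depends only on $n$, $d$ and $(m_i)_{i\in I}$.

\smallskip

\quad {\bf Step 2.} We prove by induction on $\#I$ that
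\begin{equation}\label{chi}
\chi_I=(-1)^{\#I}\binom{n+d-b_I}{n}.
\end{equation}
This is clear for $I=\emptyset$. If $b_I>d$, then $\#I\ge2$ and both sides are zero, by Lemma \ref{cohomology}.

Assume $b_I\le d$, and take general subspaces $(W'_i)_{i\in I}$ with $\dim W'_i=m_i+n-1$. They form a proper tuple by Lemma \ref{proper}. Since $b_I\le\dim P$, their annihilators are in direct sum. So there is a basis of $P$ containing disjoint subsets $B_i$, with $\#B_i=b_i$, such that $B_i$ spans $(W_i')^\perp$.

The quotient $Q'$ associated with this tuple has a basis indexed by the $n$-element subsets of the chosen basis which meet every $B_i$. By inclusion--exclusion and by \eqref{euler} applied to $Q'$,
$$\sum_{J\subseteq I}(-1)^{\#J}\binom{n+d-b_J}{n}=\dim Q'=\sum_{J\subseteq I}\chi_J .$$
By induction the terms with $J\neq I$ agree, and \eqref{chi} follows. Together with \eqref{euler}, this proves (i).

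\smallskip

\quad {\bf Step 3.} If $s\le n+2$, case (iv) of Lemma \ref{cohomology} does not occur. Then $E^{0,0}$ is the only term of level at most $0$, and $d_1$ is the only nonzero differential which can involve it. Hence $Q=E_\infty^{0,0}=H^0(\Oo_Y(1))$, which is (ii).
\end{proof}

\section{The Hilbert function of a union of contact stars}\label{proofs}

\begin{proof}[Proof of Theorem \ref{anys}]
For each fixed $d$ as in the statement, the formula holds for general $Z_i$ by Lemmas \ref{dictionary} and \ref{proper} and Proposition \ref{key}(i).

Only finitely many degrees need to be considered. Indeed, if $d\ge\sum m_i$, then $b_I>d$ whenever $\#I\ge2$, so that
$$\Phi=\binom{n+d}{n}-\#X.$$
In these degrees the formula says that $X$ imposes independent conditions, and this property passes from each degree to the next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the scheme of general fat points. We compare $(I_X)_d$ and $(I_F)_d$ in three cases.

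\smallskip

\quad (a) If $d<m_i$ for some $i$, both spaces are zero.

\smallskip

\quad (b) Assume $d\ge\max m_i$ and $\sum m_i\le nd+1$. Theorem \ref{anys} gives $\dim(I_X)_d=\Phi$, so that $\Phi\ge0$. Then Lemma \ref{fat} gives $\dim(I_F)_d=\Phi$ as well.

If moreover $\sum m_i=nd+1$, then $Y=\emptyset$ by properness. So both spaces are zero, by Proposition \ref{key}(ii).

\smallskip

\quad (c) Assume $d\ge\max m_i$ and $\sum m_i>nd+1$. Choose integers $0\le m_i'\le m_i$ with sum $nd+1$, and discard the indices with $m_i'=0$. Choose $Z_i'\subseteq Z_i$ with $\#Z_i'=m_i'+n-1$; these sets are again general. We obtain subschemes $X'\subset X$ and $F'\subset F$ with orders and multiplicities $m_i'$. By (b), neither lies on a hypersurface of degree $d$, so $(I_X)_d=(I_F)_d=0$. This case concerns finitely many $d$.

\smallskip

Finally assume $s\le2$. Generality was used only to ensure that the tuples $(W(Z_i))$ and $(W(Z_i'))$ are proper. This is automatic for $s=1$.

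For $s=2$ and disjoint $Z_1,Z_2$, the Vandermonde determinant shows that $W(Z_1)+W(Z_2)$ has dimension $\min\{\#Z_1+\#Z_2,\ d+n\}$. So the pair lies in the dense $GL(P)$-orbit of pairs of subspaces of the given dimensions. Properness is $GL(P)$-invariant and holds on a nonempty open set, hence it holds on this orbit. The same applies to $Z_1',Z_2'$.
\end{proof}

For the last theorem we need a result of Mukhin, Tarasov and Varchenko \cite{MTV}, in the following case: if the $c_i$ in Lemma \ref{proper} are real and $\sum m_i=nd$, then the finite scheme $Y$ is reduced.

\begin{proof}[Proof of Theorem \ref{poncelet}]
By the previous proof we may assume $d\ge\max m_i$ and $\sum m_i\le nd$, since otherwise $(I_X)_d=0$.

By Proposition \ref{key}(ii), the linear forms vanishing on the scheme $Y$ are exactly those of $\sum\bigwedge^nW(Z_i)$. Thus $(I_X)_d$ is the linear span of $Y$ in $\bigwedge^nP$. The points of $Y$ are the Poncelet hypersurfaces containing $X$, so it is enough to show that $Y$ is reduced.

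Put $e=nd-\sum m_i$, and let $U$ be the open set of tuples of monic polynomials $(g_i)$ of degrees $m_i+n-1$ such that $(W(g_i))$ is proper. The complex $\Cc_\bullet$ is defined on $G\times U$. By Lemma \ref{acyclic}, it resolves the family of the schemes $Y$ and each of its fibres, and its length equals their codimension. So the family and its fibres are Cohen--Macaulay, and the fibres have pure dimension $e$. Hence the family is flat over $U$, and it suffices to find one reduced fibre.

Take $g_i=(t-c_i)^{m_i+n-1}$ with distinct real $c_i$, and let $Y_0$ be the corresponding fibre. Choose $e$ further distinct real numbers $c$, and intersect $Y_0$ with the $e$ hyperplane sections $\Omega(W((t-c)^n))$ of $G$. By \cite{MTV} the result is a reduced finite scheme, so $Y_0$ is smooth at each of its points. Every component of $Y_0$ has dimension $e$, and therefore contains one of these points. Thus $Y_0$ is generically reduced. Being Cohen--Macaulay, it is reduced.
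\end{proof}

\section{Examples}\label{examples}

We first show that generality cannot be dropped from Theorem \ref{main}. For $n=2$ the construction goes back to Darboux, see \cite{Tr}.

\begin{example}\label{special}
Fix $m\ge1$ and take $d=m$, so that $P$ consists of the polynomials of degree at most $m+n-1$. Take a general $E\in G$ and general monic polynomials $g_1,\dots,g_{n+1}\in E$ of degree $m+n-1$. Their zero sets $Z_i$ are disjoint and define $n+1$ contact stars of order $m$.

Since $g_i\in E\cap W(Z_i)^\perp$, the Poncelet hypersurface of $E$ contains all of them, and it has degree $m$. On the other hand, no hypersurface of degree $m$ has multiplicity $m$ at $n+1$ independent points.
\end{example}

The bound $s\le n+2$ is sharp in every dimension. The planar case of the next example was found by computer in \cite[Example 4.9]{CCFG}.

\begin{example}\label{sharp}
Take $s=n+3$ and $d=4$, with five of the $m_i$ equal to $2$ and the other $n-2$ equal to $4$. The fat points lie on a quartic, namely the cone over a double conic with vertex spanned by the $n-2$ quadruple points. We show that $Q=0$ for general $Z_i$, so that $X$ lies on no quartic. By semicontinuity it suffices to prove $Q=0$ for one specialization of the subspaces $W(Z_i)$.

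\smallskip

\quad (a) Assume $n=2$. Take distinct $t_1,\dots,t_6\in\CC$ such that
$$q_1=(t-t_1)(t-t_6),\quad q_2=(t-t_2)(t-t_5),\quad q_3=(t-t_3)(t-t_4)$$
are linearly independent. Specialize $Z_1,\dots,Z_4$ to the triples with indices
$$\{1,2,3\},\quad\{1,4,5\},\quad\{2,4,6\},\quad\{3,5,6\}.$$
The fifteen points $t_a+t_b$ impose independent conditions on quartics, by Lemma \ref{dictionary}. The four triples give all of them except $t_1+t_6$, $t_2+t_5$ and $t_3+t_4$. Hence the quartics through these twelve points have the basis $C_2C_3$, $C_1C_3$, $C_1C_2$, where $C_i(u+v)=q_i(u)q_i(v)$.

Now let $Z_5=\{u_1,u_2,u_3\}$ be disjoint from the $t_a$. Evaluate this basis at the three points of $X(Z_5)$. After multiplying rows and columns by nonzero scalars, the resulting matrix becomes $(q_i(u_k))$, which is invertible. Thus $Q=0$.

\smallskip

\quad (b) Assume $n\ge3$. If $m_i=4$, then $W(Z_i)^\perp$ is a general line in $P$. Specialize these $n-2$ lines to those spanned by $1,t,\dots,t^{n-3}$. Specialize the other five subspaces to $W(t^{n-2}g_k)$, where $g_1,\dots,g_5$ are general monic cubics.

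Let $P'\subset P$ be the six-dimensional space of multiples of $t^{n-2}$. The first $n-2$ conditions force an element of $Q^*\subset\bigwedge^nP$ to have the form
$$1\wedge t\wedge\dots\wedge t^{n-3}\wedge\omega,\qquad\omega\in\bigwedge\nolimits^2P'.$$
After dividing the elements of $P'$ by $t^{n-2}$, the other five conditions say that $\omega$ is a plane quartic through five general contact stars of order $2$. By (a), $\omega=0$.
\end{example}

\end{document}
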